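\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\var}{var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Identities in lattices of semigroup varieties]
{Identities and quasi-identities\\ in lattices of semigroup varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct a finitely generated semigroup variety whose subvariety lattice
satisfies no non-trivial identity but omits some finite lattice. Outside an
explicit class of varieties of finite degree this cannot happen: there the
subvariety lattice satisfies a non-trivial identity if and only if the variety
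contains neither of two specific nil-varieties. As an application, we find a
12-element semigroup whose variety has continuum many subvarieties and is not
finitely universal.
\end{abstract}

\maketitle

\section{Introduction and summary}

The subvarieties of a semigroup variety $\mathcal V$ form a lattice
$L(\mathcal V)$. In 1971 Burris and Nelson~\cite{BN} showed that this lattice
satisfies no non-trivial identity when $\mathcal V$ is the variety of all
commutative semigroups. Later work on identities in the lattices
$L(\mathcal V)$ is surveyed in~\cite[Sections~11 and~12]{SVV}. Most of it
concerns particular identities. For instance, $L(\mathcal V)$ is modular if
$\mathcal V$ consists of completely regular semigroups~\cite{Pas,PR} or of
semigroups with completely regular square~\cite{VE}. Here we ask when
$L(\mathcal V)$ satisfies any non-trivial identity at all.

A variety $\mathcal V$ is \emph{finitely universal} if every finite lattice
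embeds in $L(\mathcal V)$. This is the same as saying that $L(\mathcal V)$
satisfies no non-trivial quasi-identity. Finite universality is the usual
reason for the absence of identities; see~\cite{BN,Lee,Vol89}. We answer two
questions about it.
\begin{itemize}
\item[(Q1)] If $L(\mathcal V)$ satisfies no non-trivial identity, must
$\mathcal V$ be finitely universal?
\item[(Q2)] If a finitely generated variety has continuum many subvarieties,
must it be finitely universal?
\end{itemize}
Shaprynski\v{\i}~\cite{Sh} answered the analogue of (Q1) for lattices of
overcommutative subvarieties in the affirmative. As far as we know, (Q1) itself
has remained open. Question (Q2) is recorded as open in~\cite{AACLR}, in a
discussion of varieties generated by finite semigroups. The wording there does
not require finite generation, but without that requirement Kozhevnikov's
varieties of periodic groups~\cite{Koz} give a negative answer, since their
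subvariety lattices are modular.

We write $\var\Sigma$ for the variety given by a system of identities
$\Sigma$. As usual, $w=0$ abbreviates $wx=xw=w$, where $x$ does not occur in
$w$. Let $\mathcal{LZ}$, $\mathcal{RZ}$ and $\mathcal{SL}$ be the varieties of
left zero semigroups, right zero semigroups and semilattices. Put
\begin{gather*}
\mathcal H=\var\{x^2=xyx=0\},\qquad \mathcal D=\var\{x^4=0,\ xy=yx\},\\
\mathcal P=\var\{xy=x^2y,\ x^2y^2=y^2x^2\},
\end{gather*}
and let $\overleftarrow{\mathcal P}$ be the dual of $\mathcal P$. A variety
has \emph{finite degree} if its nilsemigroups are nilpotent. It is
\emph{permutative} if it satisfies $x_1\cdots x_n=x_{1\pi}\cdots x_{n\pi}$ for
some non-trivial permutation $\pi$. We call a variety \emph{exceptional} if it
has finite degree, is not permutative, contains one of $\mathcal{LZ}$,
$\mathcal{RZ}$, and contains one of $\mathcal P$,
$\overleftarrow{\mathcal P}$.

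\begin{theorem}
\label{main}
For a non-exceptional semigroup variety $\mathcal V$, the following are
equivalent:
\begin{itemize}
\item[\textup{a)}] $L(\mathcal V)$ satisfies a non-trivial identity;
\item[\textup{b)}] $\mathcal V$ is not finitely universal;
\item[\textup{c)}] $\mathcal V$ contains neither $\mathcal H$ nor
$\mathcal D$.
\end{itemize}
\end{theorem}

The theorem covers all varieties of infinite degree, all nil-varieties and all
permutative varieties. In particular, it yields

\begin{corollary}
The subvariety lattice of a commutative semigroup variety satisfies a
non-trivial identity if and only if the variety does not contain
$\mathcal D$.\qed
\end{corollary}

In general, however, the answer to (Q1) is negative.

\begin{theorem}
\label{counter}
There is a finitely generated semigroup variety $\mathcal V$ such that
$L(\mathcal V)$ satisfies no non-trivial identity and $\mathcal V$ is not
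finitely universal.
\end{theorem}

The answer to (Q2) is negative as well.

\begin{theorem}
\label{continuum}
There is a $12$-element semigroup that generates a variety whose subvariety
lattice has the cardinality of the continuum and satisfies a non-trivial
identity.
\end{theorem}

Theorem~\ref{counter} shows that Theorem~\ref{main} does not extend to
exceptional varieties. We do not determine which exceptional varieties
satisfy~a); that part of the classification remains open.

Our method comes from the article~\cite{SV} of Shaprynski\v{\i} and Vernikov
on lower-modular varieties. Following Volkov~\cite{Vol94}, they restrict fully
invariant congruences to a suitable set of words, and so carry a lattice
property along a homomorphism to the congruence lattice of a $G$-set. They
treat groups by means of Sapir's identities~\cite{Sap}, in which a group word
is enclosed between two occurrences of a new letter. We use such restrictions
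to establish lattice identities as well as to refute them. For
Theorem~\ref{counter} we replace Sapir's verbal subsets by
substitution-invariant equivalences on a relatively free group.

Section~\ref{prel} collects auxiliary facts. Theorems~\ref{main},
\ref{counter} and~\ref{continuum} are proved in Sections~\ref{sec main},
\ref{sec counter} and~\ref{sec continuum} respectively.

\section{Preliminaries}
\label{prel}

\subsection{Identities in lattices of equivalence relations}

Let $\Eq(A)$ be the lattice of equivalences on a set $A$, and put
$\Pi_n=\Eq(\{1,\dots,n\})$. The lattices $\Pi_n$ are simple, and every finite
lattice embeds in one of them~\cite{PT}. Every non-trivial lattice identity
fails in some finite lattice. A \emph{fibre} of a homomorphism is the preimage
of an element of its image. The next lemma is a known property of Mal'cev
products; we include a proof.

\begin{lemma}
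\label{extension}
Let $\mathbf K$ and $\mathbf K'$ be proper varieties of lattices. There is a
non-trivial identity that holds in every lattice admitting a homomorphism into
a member of $\mathbf K$ with all fibres in $\mathbf K'$. In particular,
$\mathbf K\vee\mathbf K'$ is proper.
\end{lemma}

\begin{proof}
Take non-trivial identities $p=q$ of $\mathbf K$ and $s=t$ of $\mathbf K'$ in
disjoint sets of variables, such that $p\le q$ holds in all lattices. Replace
each variable $y$ of $s=t$ by $(p\vee y)\wedge q$. The resulting identity
holds in the lattices under consideration, since the interval $[p,q]$ always
lies in one fibre.

To see that it is non-trivial, evaluate $p$ and $q$ as $\alpha<\beta$ in some
$\Eq(A)$. The coordinatewise map $\theta\mapsto\theta^n$ embeds $\Eq(A)$ in
$\Eq(A^n)$. The interval $[\alpha^n,\beta^n]$ contains a copy of $\Pi_{2^n}$,
and $s=t$ fails there for large $n$.
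\end{proof}

We call a sublattice $L$ of $\Eq(A)$ $d$-\emph{bounded} if every pair that
lies in a finite join of members of $L$ lies in the join of at most $d$ of
these members. Such a lattice clearly satisfies Huhn's $d$-distributive
law~\cite{Huhn}
$$x\wedge\bigvee_{i=0}^d y_i=\bigvee_{j=0}^d\Bigl(x\wedge\bigvee_{i\ne j}y_i
\Bigr).$$
This identity is non-trivial: it fails in the subspace lattice of a
$(d+1)$-dimensional vector space.

Restriction to a subset $B\subseteq A$ is a homomorphism $L\to\Eq(B)$ if $B$
is a union of classes of every member of $L$. The same is true if $B$ is the
image of an idempotent map $A\to A$ that preserves every member of $L$. We
write $L|B$ for the set of restrictions.

\begin{lemma}
\label{cofinite}
If all members of a sublattice $L$ of $\Eq(A)$ have the same restriction to
$B$, and $|A\setminus B|=m$ is finite, then $L$ is $(2m+1)$-bounded.
\end{lemma}

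\begin{proof}
A path without repetitions has at most $2m$ steps that involve a point outside
$B$. Every other step belongs to all members of $L$.
\end{proof}

\begin{lemma}
\label{FN}
No non-trivial identity holds in the congruence lattices of all the
semilattices $(2^A,\cap)$ with $A$ finite.
\end{lemma}

\begin{proof}
Freese and Nation~\cite{FN} proved that every non-trivial identity fails in
the congruence lattice of some semilattice. A failure is witnessed by finitely
many elements, so the semilattice may be taken finite. After an identity
element is adjoined, it becomes a homomorphic image of some $(2^A,\cap)$.
\end{proof}

\subsection{Varieties and theories}

Let $F$ be the free semigroup over a countably infinite alphabet; equality in
$F$ is written $\equiv$. For a word $u$, let $\con(u)$ be its set of letters
(its \emph{content}), $\ell(u)$ its length, and $\ell_z(u)$ the number of
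occurrences of a letter $z$. Prefixes, suffixes and contexts may be empty.

A \emph{theory} is a fully invariant congruence on $F$. Theories form a
sublattice of $\Eq(F)$. A theory is \emph{regular} if it relates only words
with the same content. For $\mathcal V\supseteq\mathcal{SL}$, let
$\Lambda(\mathcal V)$ be the lattice of regular theories that contain the
theory of $\mathcal V$.

The atom $\mathcal{SL}$ is a neutral element of the lattice of semigroup
varieties~\cite{Vol05}. Hence $L(\mathcal V)$ embeds in the product of the
2-element chain and the interval $[\mathcal{SL},\mathcal V]$, which is dual to
$\Lambda(\mathcal V)$. This gives

\begin{lemma}
\label{regular}
Let $\mathcal V\supseteq\mathcal{SL}$. The lattice $L(\mathcal V)$ satisfies a
non-trivial identity \textup[contains every finite lattice\textup] if and only
if $\Lambda(\mathcal V)$ does.\qed
\end{lemma}

We denote by $\lambda$ the theory of left regular bands. Thus $u\,\lambda\,v$
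means that $u$ and $v$ have the same letters in the same order of first
occurrence. For a theory $\theta$ and $k\ge1$, put
$$\theta^{(k)}=\{(u,v)\mid auc\,\theta\,avc\text{ whenever }
\ell(a),\ell(c)\ge k\}.$$
This is a theory containing $\theta$. It suffices to test its defining
condition on products $a,c$ of $k$ distinct new letters each.

\subsection{Permutative varieties and varieties of finite degree}

\begin{lemma}
\label{known}
Let $\mathcal V$ be a semigroup variety with theory $\theta$.
\begin{itemize}
\item[\textup{(i)}] If $\mathcal V$ satisfies a non-trivial identity
$x_1\cdots x_n=w$, then it is permutative or has finite
degree~\textup{\cite{SS}}.
\item[\textup{(ii)}] If $\mathcal V$ is permutative, then $\theta^{(k)}$
contains $xy=yx$ for some $k$~\textup{\cite{PY}}.
\item[\textup{(iii)}] If $\mathcal V$ has finite degree, then it satisfies
$$x_1\cdots x_n=x_1\cdots x_{i-1}(x_i\cdots x_j)^{r+1}x_{j+1}\cdots x_n$$
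for some $r\ge1$ and $1\le i\le j\le n$~\textup{\cite[Proposition~2.11]{Ver}}.
\item[\textup{(iv)}] If $\mathcal V$ has finite degree and contains neither
$\mathcal P$ nor $\overleftarrow{\mathcal P}$, then it satisfies
$x_1\cdots x_k=(x_1\cdots x_k)^{r+1}$ for some
$k,r\ge1$~\textup{\cite{Tis}}.\qed
\end{itemize}
\end{lemma}

\subsection{Words over the symmetric group $S_3$}
\label{prel:S3}

We write $u\doteq v$ if the identity $u=v$ holds in $S_3$; the empty word has
value~$1$. Since $S_3$ has exponent~$6$, the word $u^5$ represents the inverse
of $u$. The variety $\mathcal G$ generated by $S_3$ is locally finite and has
only finitely many subvarieties.

Identify $S_3$ with the group of maps $\xi\mapsto\pm\xi+c$ of the field
$\mathbb F_3$. Fix a finite alphabet $Y$. For $\chi\colon Y\to\{1,-1\}$,
assign to each $z\in Y$ the map $\xi\mapsto\chi(z)\xi+c_z$. Call a word $m$
over $Y$ \emph{even} if every letter occurs in it an even number of times. The
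value of an even word $m$ is the translation by a linear form $m_\chi$ in the
variables $c_z$. For fixed $\chi$, the forms $m_\chi$ make up a vector space
$M_\chi$.

\begin{lemma}
\label{independent}
\textup{(i)} For any forms $l_\chi\in M_\chi$, there is an even word $m$ with
$m_\chi=l_\chi$ for all $\chi$.

\textup{(ii)} For any linear operators $f_\chi$ on the spaces $M_\chi$, there
is a substitution $\varphi$ of words over $Y$ for the letters of $Y$ such that
$\varphi(m)_\chi=f_\chi(m_\chi)$ for all even $m$ and all $\chi$.
\end{lemma}

\begin{proof}
(i) The words $mz^5mz$ and $m^5z^5mz$ have the forms $(\chi(z)+1)m_\chi$ and
$(\chi(z)-1)m_\chi$. By applying one of these operations for each $z\in Y$, we
annihilate all the forms of $m$ except a prescribed one, which is multiplied
by $\pm1$. It remains to multiply such words together.

(ii) Let $\varphi(z)\equiv m_zz$, where the words $m_z$ are even. This
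substitution sends a form $l=\sum l_zc_z$ at $\chi$ to
$l+\sum l_z(m_z)_\chi$. By (i), the second summand can be any linear function
of $l$ with values in $M_\chi$, independently for different $\chi$.
\end{proof}

Let $Y=\{y,x_1,\dots,x_m\}$ and $\Sigma\subseteq\mathbb F_2^m$. If
$\chi(y)=1$, then $c_y=(y^4)_\chi\in M_\chi$. Hence
Lemma~\ref{independent}(i) provides a word $g_\Sigma$ over $Y$ whose value is
a 3-cycle exactly when $y$ is a 3-cycle and the vector of parities of
$x_1,\dots,x_m$ lies in $\Sigma$.

For a word $w$, consider the assignments in $S_3$ under which $w$ is a 3-cycle
and all letters other than $x_1,\dots,x_n$ are even permutations. Let
$\supp_n(w)\subseteq\mathbb F_2^n$ be the set of vectors of parities of
$x_1,\dots,x_n$ under these assignments. Then $\supp_m(g_\Sigma)=\Sigma$. The
parities of $\varphi(x_1),\dots,\varphi(x_m)$ depend linearly on those of
$x_1,\dots,x_n$, so we have

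\begin{lemma}
\label{support}
For every substitution $\varphi$, there is a linear map
$L\colon\mathbb F_2^n\to\mathbb F_2^m$ such that
$$\supp_n\bigl(\varphi(g_\Sigma)\bigr)=\supp_n\bigl(\varphi(y)\bigr)\cap
L^{-1}(\Sigma)$$
for all $\Sigma\subseteq\mathbb F_2^m$.\qed
\end{lemma}

\section{Proof of Theorem~\ref{main}}
\label{sec main}

The implication a)\,$\Rightarrow$\,b) is evident.

\subsection{The implication b)\,$\Rightarrow$\,c)}

The variety $\mathcal H$ is finitely universal by~\cite[Lemma~3]{Vol89}. For
$\mathcal D$ we use a variant of the construction of Burris and
Nelson~\cite{BN}.

Fix $n$. Let $J$ be the set of words that contain some letter at least four
times, or have length greater than $4n$, or have length $4n$ and fewer than
$2n$ letters. Let $W$ be the set of words outside $J$ that have length $4n$
and exactly $2n$ letters. For $w\in W$, let $j(w)$ be the number of letters
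that occur three times in $w$. On the words of $W$ with any fixed content, $j$
takes exactly the values $0,\dots,n$.

For an equivalence $E$ on $\{0,\dots,n\}$, let $u\,\theta_E\,v$ if one of the
following holds:
\begin{itemize}
\item $u=v$ follows from commutativity;
\item $u,v\in J$;
\item $u,v\in W$, $\con(u)=\con(v)$ and $j(u)\,E\,j(v)$.
\end{itemize}
The set $J$ is a fully invariant ideal. A word of $W$ is sent into $J$ by any
multiplication and by any substitution that is not a renaming of its letters.
Hence $\theta_E$ is a theory containing the theory of $\mathcal D$, and
$E\mapsto\theta_E$ is a lattice embedding. Thus $\mathcal D$ is finitely
universal.

\subsection{Reduction of c)\,$\Rightarrow$\,a) to three series of varieties}

In the following definitions, $a$ and $c$ are products of $k$ letters each,
all distinct and not occurring elsewhere:
\begin{align*}
\mathcal A_{k,s,p}&=\var\{axyc=ayxc,\
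az_1^3\cdots z_s^3y^3c=az_1^3\cdots z_s^3y^{3+p}c\},\\
\mathcal B_{k,r}&=\var\{axc=ax^{r+1}c,\ ax^ryc=ayx^rc\},\\
\mathcal C_{k,r}&=\var\{a=a^{r+1}\}.
\end{align*}
All these varieties contain $\mathcal{SL}$.

\begin{lemma}
A non-exceptional variety $\mathcal V$ that contains neither $\mathcal H$ nor
$\mathcal D$ lies in one of the varieties $\mathcal A_{k,s,p}$,
$\mathcal B_{k,r}$, $\mathcal C_{k,r}$.
\end{lemma}

\begin{proof}
Let $\theta$ be the theory of $\mathcal V$. An identity that fails in
$\mathcal H$ has a side without repeated letters. By Lemma~\ref{known}(i),
$\mathcal V$ is permutative or has finite degree.

Let $\mathcal V$ be permutative, and let $\theta^{(k)}$ contain $xy=yx$. Since
$\mathcal V\nsupseteq\mathcal D$, there is a pair $(u,v)\in\theta$ such that
no letter occurs in $u$ more than three times and
$i=\ell_z(u)\ne\ell_z(v)=j$ for some $z$. Substitute $zy$ for $z$, where $y$
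is new. Modulo $\theta^{(k)}$ we get $uy^i=vy^j=uy^j$. Multiplying by a
suitable word gives $\mathcal V\subseteq\mathcal A_{k,s,p}$ with
$s=|\con(u)|$ and $p=|i-j|$.

Otherwise $\mathcal V$ has finite degree. By Lemma~\ref{known}(iv) we may
assume that it contains neither $\mathcal{LZ}$ nor $\mathcal{RZ}$. Take $n$
and $r$ from Lemma~\ref{known}(iii), and put $S=F/\theta^{(n)}\in\mathcal V$.
The ideal $S^n$ satisfies $x=x^{r+1}$ and has no non-trivial left or right
zero subsemigroups. So it is a semilattice of groups, and its idempotents are
central in it. They are central in $S$ too, because
$ex=e(ex)=exe=(xe)e=xe$ for such an idempotent $e$.

For $w\in S^n$, the map $x\mapsto w^rx$ is therefore a homomorphism
$S\to S^n$. It follows that $wx=wx^{r+1}$ and $wx^ry=wyx^r$ for all
$x,y\in S$. Thus $\mathcal V\subseteq\mathcal B_{2n,r}$.
\end{proof}

By Lemma~\ref{regular}, the next three propositions complete the proof of
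Theorem~\ref{main}.

\subsection{The varieties $\mathcal A_{k,s,p}$}

\begin{proposition}
The lattice $\Lambda(\mathcal A_{k,s,p})$ is $d$-bounded for some $d$.
\end{proposition}

\begin{proof}
Let $\nu$ be the theory of $\mathcal A_{k,s,p}$. Take finitely many theories
$\theta_i$ ($i\in I$) from our lattice. For $J\subseteq I$, put
$\theta_J=\nu\vee\bigvee_{i\in J}\theta_i$. We consider words with a fixed
content $X$. In this proof, ``bounded'' means bounded in terms of $k,s,p$
only.

Write a word of length greater than $2k$ as $abc$ with $\ell(a)=\ell(c)=k$.
Call it \emph{heavy} if $\sum_z\lfloor\ell_z(b)/3\rfloor>s$. All other words
are \emph{light}.

\smallskip

\emph{Step}~1. \emph{There is a bounded $d_1$ with the following property: for
every word $u$ there is $J$ with $|J|\le d_1$ such that the $\theta_J$-class
$C_J$ of $u$ equals $C_I$ or contains a heavy word.}

Call a letter of a light word \emph{ordinary} if it occurs at most twice and
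does not occur in the first $k$ or the last $k$ positions. Delete the ordinary
letters. The word that remains, taken up to renaming, is the \emph{frame}.
Frames have bounded length, so their number is bounded.

Let light words $v,v'$ have the same frame, and let $v'$ have at least as many
repeated ordinary letters as $v$. Then $v'\,\nu\,h(v)$, where
$h(z)\in\{z\pi,(z\pi)^2\}$ for all $z\in X$ and $\pi$ is a permutation of $X$.
Suppose that $v,v'\in C_J$ and $h\ne\pi$. Then all the words $h^m(v)$ lie in
$C_J$. Their lengths increase, so one of them is heavy. Thus, if $C_J$ has no
heavy words, any two of its words with the same frame are $\nu$-related up to
a permutation of $X$.

Let $\Phi_J$ be the set of frames of words in $C_J$. Let $G_J$ be the group of
permutations $\pi$ of $X$ with $u\pi\in C_J$. Suppose that $J\subseteq J'$,
that $C_{J'}$ has no heavy words, and that $\Phi_J=\Phi_{J'}$ and
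$G_J=G_{J'}$. Every $v'\in C_{J'}$ is $\nu$-related to $v\pi$ for some
$v\in C_J$ and some $\pi$. Then $v'\,\theta_J\,u\pi$, so
$\pi\in G_{J'}=G_J$, and $v'\in C_J$. Hence $C_J=C_{J'}$.

We may assume that $u$ is light. Every $G_J$ then contains the group $G$ of
permutations that fix the non-ordinary letters of $u$ and preserve the numbers
$\ell_z(u)$. The group $G$ is the product of the symmetric groups on the
blocks of a partition of $X$ with boundedly many blocks. It has boundedly many
overgroups $H$. Indeed, the transpositions in $H$ generate the product of the
symmetric groups on the blocks of a coarser partition. The group $H$ permutes
these blocks, and it is determined by the partition together with this action.

If $C_J\ne C_I$, some single index can be added to $J$ so as to enlarge $C_J$.
Until a heavy word appears, each addition enlarges $\Phi_J$ or $G_J$. This
proves Step~1.

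\smallskip

For $\theta\supseteq\nu$, let $\mu(\theta)$ be the congruence on the additive
monoid of non-negative integers generated by all pairs
$(\ell_z(u),\ell_z(v))$ with $u\,\theta\,v$. It contains $(3,3+p)$, so it has
at most $p+3$ classes.

\smallskip

\emph{Step}~2. \emph{Heavy words $abc$ and $ab'c$ are $\theta$-related if
$\ell_z(b)\,\mu(\theta)\,\ell_z(b')$ for all $z$.}

Write $\sim$ for $\theta^{(k)}$. Let $Q\ge3s+3$ be a multiple of $p$, so that
$y^Q\sim y^{2Q}$. The pairs $(i,j)$ with $y^Qz^i\sim y^Qz^j$ form a
congruence. It contains $\mu(\theta)$, as one sees by substituting $y^Q$ for
all letters other than $z$ in an identity of $\theta$. So, in the presence of
a factor $y^Q$, the exponents of the rest of a word may be changed within
their $\mu(\theta)$-classes.

By heaviness, $b\sim y_1^Qb$ and $b'\sim y_2^Qb'$ for some letters with
$\ell_{y_1}(b)\ge3$ and $\ell_{y_2}(b')\ge3$. The words $b$, $b'$, $y_1^Qb'$
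and $y_2^Qb'$ have $\mu(\theta)$-congruent exponents. Therefore
$$b\sim y_1^Qb\sim y_1^Qy_2^Qb'\sim y_2^Qb'\sim b'.$$

\smallskip

\emph{Step}~3. \emph{For heavy $u$, there is a set $J$ of bounded size such
that $C_J$ contains all heavy words of $C_I$.}

Choose $J_0$ with $|J_0|\le p+2$ and $\mu(\theta_{J_0})=\mu(\theta_I)=\mu$.
Let $v\equiv abc\in C_I$ be heavy. Its \emph{label} consists of $a$, $c$ and
the $\mu$-classes of the numbers $\ell_z(b)$ with $z\in\con(ac)$. Since
$\ell_z(v)\,\mu\,\ell_z(u)$ for all $z$, Step~2 shows that the label
determines the $\theta_{J_0}$-class of $v$.

Let $G$ now be the group of permutations of $X$ that fix the letters in the
first $k$ and last $k$ positions of $u$ and preserve the $\mu$-classes of the
numbers $\ell_z(u)$. It has boundedly many orbits on labels. By Step~2 it
preserves $C_J$ for every $J\supseteq J_0$. Hence there are only boundedly
many possibilities for the set $H_J$ of heavy words in such a class $C_J$.

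Suppose that $H_J\ne H_I$. Take a path from $u$ to a word in
$H_I\setminus H_J$, each step of which lies in some $\theta_i$. By Step~1,
each word of the path is linked to a heavy word by at most $d_1$ of the
theories. Two consecutive heavy words so obtained are linked by at most
$2d_1+1$ theories. So $H_J$ can be enlarged by adding at most $2d_1+1$ indices
to $J$. This proves Step~3.

\smallskip

If a $\theta_I$-class has no heavy words, Step~1 links any two of its words by
boundedly many theories. Otherwise Steps~1 and~3 together do so.
\end{proof}

\subsection{The varieties $\mathcal B_{k,r}$}

\begin{proposition}
\label{Clifford}
The lattice $\Lambda(\mathcal B_{k,r})$ satisfies a non-trivial identity.
\end{proposition}

\begin{proof}
For $\theta$ in this lattice, let $\mathcal G(\theta)$ be the variety of all
groups satisfying $\theta$. The theory $\theta^{(k)}$ defines a variety of
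semilattices of groups from $\mathcal G(\theta)$. Hence
\begin{equation}
\label{middle}
\text{if $\con(u)=\con(v)$ and $u=v$ holds in $\mathcal G(\theta)$, then
$u\,\theta^{(k)}\,v$.}
\end{equation}
Clearly
$\mathcal G(\theta\vee\theta')=\mathcal G(\theta)\wedge\mathcal G(\theta')$.
The two sides of any identity of
$\mathcal G(\theta)\vee\mathcal G(\theta')$ can be given the same content by
inserting $r$th powers. So~\eqref{middle} and cancellation yield
$\mathcal G(\theta\wedge\theta')=\mathcal G(\theta)\vee\mathcal G(\theta')$.
The lattice of group varieties is modular. By Lemma~\ref{extension}, it
suffices to show that the fibres of $\theta\mapsto\mathcal G(\theta)$ are
$d$-bounded, with $d$ depending only on $k$.

Let $\theta_1,\dots,\theta_n$ lie in one fibre, and let $\eta$ be their meet.
Let $u\equiv w_0,w_1,\dots,w_m\equiv v$ be a path, each step of which lies in
some $\theta_i$. Let $Z$ be the set of letters in the first $k$ and last $k$
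positions of $u$ and $v$. If $Z=\con(u)$, let $\varphi$ be the identity
substitution. Otherwise fix $y\in\con(u)\setminus Z$, let $\varphi$ fix the
letters of $Z$, and put $\varphi(z)\equiv y^{kr}zy^{kr}$ for $z\notin Z$.
By~\eqref{middle}, $\varphi(u)\,\eta\,u$ and $\varphi(v)\,\eta\,v$.

All the words $\varphi(w_j)$ have the same content and are equal in
$\mathcal G(\eta)$. Their first $k$ and last $k$ letters belong to
$Z\cup\{y\}$. In particular, boundedly many of these words have length at most
$2k$. By~\eqref{middle}, the $\eta$-class of any longer one is determined by
its prefix and suffix of length $k$ and by the set of letters of $Z\cup\{y\}$
that occur between them. Since $|Z|\le4k$, the path $\varphi(w_j)$ meets a
number of $\eta$-classes bounded in terms of $k$. Removing loops gives the
required bound.
\end{proof}

\subsection{The varieties $\mathcal C_{k,r}$}

The recursion in the next proof is modelled on Pol\'ak's analysis of
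completely regular varieties~\cite{Pol}.

\begin{proposition}
The lattice $\Lambda=\Lambda(\mathcal C_{k,r})$ satisfies a non-trivial
identity.
\end{proposition}

\begin{proof}
Let $\nu$ be the theory of $\mathcal C_{k,r}$. Call a word \emph{long} if its
length is at least $k$. Let $W_n$ be the set of words with content
$\{x_1,\dots,x_n\}$, and $D_n$ the set of long words in $W_n$.

Put $S=F/\nu$. The ideal $S^k$ is completely regular. Let $\gamma$ be its
homomorphism onto the semilattice of its completely simple components. For
$t\in S^k$ and $x,y\in S$ we have $\gamma(tx)=\gamma(txt)=\gamma(xt)$, whence
$\gamma(txy)=\gamma(txyt)=\gamma(tx)\gamma(ty)$. So $\gamma(tw)$ depends only
on $t$ and $\con(w)$. For long words $u,v$ with the same content this gives
$\gamma(u)=\gamma(uv)=\gamma(v)$. Thus $D_n/\nu$ is completely simple.

Restriction to $D_n$ is a homomorphism on $\Lambda$. Indeed, a path $w_i$
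between $u,v\in D_n$ can be replaced, modulo $\nu$, by the path $w_iu^r$ from
$u$ to $vu^r$, followed by the path $vw_i^r$ from $vu^r$ to $v$.

For long words, write $u\,R_\theta\,v$ if $u^rv\,\theta\,v$ and
$v^ru\,\theta\,u$. This is Green's relation $\mathcal R$ modulo $\theta$. We
have $u\,R_\theta\,uw$ whenever $u$ is long and $\con(w)\subseteq\con(u)$.
Define $L_\theta$ dually.

A congruence on a completely simple semigroup is described by a normal
subgroup and two equivalences, and joins and meets are computed
componentwise~\cite[Sections~3.5 and~3.6]{How}. Hence
$\theta\mapsto R_\theta|D_n$ and $\theta\mapsto L_\theta|D_n$ are
homomorphisms. Denote the images of a sublattice $M$ under them by $R_n(M)$
and $L_n(M)$. Then
\begin{equation}
\label{triples}
\text{$M|D_n$ embeds in $N\times R_n(M)\times L_n(M)$ for a modular lattice
$N$.}
\end{equation}

Let $u\,\theta^0\,v$ mean that $uy^k\,R_\theta\,vy^k$ for a new letter $y$.
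This is a regular theory containing $\theta$; to check right multiplication by
$z$, substitute $zy^k$ for $y$. The map $\theta\mapsto\theta^0$ preserves
meets. It also preserves joins of theories contained in $\lambda$. Indeed, for
such theories every word on an $R$-path from $uy^k$ to $vy^k$ has the form
$u_iyw_i$ with $\con(u_i)=\con(u)$. Substituting $y^k$ for $y$ shows that the
words $u_iy^k$ also form an $R$-path. Define $\theta^1$ dually, and let
$\overleftarrow\lambda$ be the dual of $\lambda$.

We claim that if $\theta\nsubseteq\lambda$, then
\begin{equation}
\label{prefix}
\text{$as\,R_\theta\,at$ whenever $a$ is long and $\con(as)=\con(at)$.}
\end{equation}
Put $e\equiv a^r$, $h\equiv este$, $f\equiv(esh)^r$ and $g\equiv(eth)^r$.
Modulo $\nu$, the words $f,g$ form a left zero semigroup on which $e$ acts as
an identity. Some identity of $\theta$ has two letters whose first occurrences
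come in opposite orders on its two sides. Substituting $f,g$ for these letters
and $e$ for the others gives $f\,\theta\,g$. Hence $es\,R_\theta\,et$, and
multiplication by $a$ gives~\eqref{prefix}.

By~\eqref{prefix}, if $\theta\nsubseteq\lambda$ then the pair
$(x_1\cdots x_kyz,\,x_1\cdots x_kzy)$ belongs to both $R_\theta$ and
$\theta^0$. So the theories not contained in $\lambda$ are closed under meets.
Moreover, for such a theory $\theta^0$ lies in neither $\lambda$ nor
$\overleftarrow\lambda$.

For finite sequences $\tau$ of zeros and ones, define
$I_\varnothing=\Lambda$ and
$$I_{0\tau}=\{\theta\subseteq\lambda\mid\theta^0\in I_\tau\},\qquad
I_{1\tau}=\{\theta\subseteq\overleftarrow\lambda\mid\theta^1\in I_\tau\}.$$
For non-empty $\tau$, the previous paragraph shows that
$\theta\notin I_{0\tau}$ implies $\theta^0\notin I_\tau$, and dually. By
induction, each $I_\tau$ is a down-set closed under joins, and its complement
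is closed under meets. So the sets $I_\tau$ define a homomorphism of $\Lambda$
into a distributive lattice. We call its fibres \emph{blocks}. By
Lemma~\ref{extension}, it suffices to find a proper variety of lattices that
contains all blocks.

Let $M$ be a block. If $M\cap I_0=\varnothing$, then by~\eqref{prefix} every
member of $R_n(M)$ is determined by an equivalence on the words of length $k$
that is invariant under permutations of letters. Hence $|R_n(M)|\le b$, where
$b$ depends only on $k$.

Suppose that $M\subseteq I_0$. Then $\theta\mapsto\theta^0$ is a homomorphism
of $M$ into a block $M'$. Let $D_n'$ be the set of words in $D_n$ whose prefix
of length $k$ omits some letter. Such a word has the form $uyw$, where $u$ is
long and omits only $y$. Two such words $uyw$ and $vzw'$ are
$R_\theta$-related if and only if $y\equiv z$ and $u\,\theta^0\,v$. Therefore
restriction to $D_n'$ is a homomorphism on $R_n(M)$ whose image embeds in
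$M'|D_{n-1}$. It is injective for $n>k$, since then $D_n'=D_n$. For $n\le k$,
the set $D_n\setminus D_n'$ meets only finitely many $R_\nu$-classes, so
Lemma~\ref{cofinite} applies to the fibres. The dual statements hold for
$L_n(M)$. For $n=1$, both $R_n(M)$ and $L_n(M)$ are trivial.

Induction on $n$, using~\eqref{triples} and Lemma~\ref{extension}, now gives a
proper variety $\mathbf K$ that contains $M|D_n$ for all blocks $M$ and all
$n\le k$. We may assume that $\mathbf K$ also contains all modular lattices
and all lattices with at most $b$ elements. For $n>k$ the induction step uses
only products and sublattices, so $M|D_n\in\mathbf K$ for all $n$.

Finally, $W_n\setminus D_n$ is finite, and it is empty for $n\ge k$. By
Lemmas~\ref{cofinite} and~\ref{extension}, all the lattices $M|W_n$ lie in one
proper variety. Each block $M$ is a subdirect product of these lattices.
\end{proof}

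\section{Proof of Theorem~\ref{counter}}
\label{sec counter}

\subsection{Construction of the variety}

For $z\in\con(u)$, let $u_z$ be the prefix of $u$ that precedes the first
occurrence of $z$. For subvarieties $\mathcal G_0,\mathcal G_1$ of the variety
$\mathcal G$ generated by $S_3$, let $\beta(\mathcal G_0,\mathcal G_1)$
consist of the pairs $(u,v)\in\lambda$ such that $u=v$ holds in
$\mathcal G_1$ and $u_z=v_z$ holds in $\mathcal G_0$ for all $z\in\con(u)$.
Put $\beta=\beta(\mathcal G,\mathcal G)$.

The relation $\beta$ is a theory. Indeed, the first occurrence of a letter in
$c\varphi(u)d$ lies in $c$, in $d$, or in the image of the first occurrence of
some letter of $u$, and its place is determined by the $\lambda$-class of $u$.

A \emph{border} of a word $w$ is a pair $(a,b)$ such that $w\equiv abw'$,
$\ell(a)\le1$, $1\le\ell(b)\le2$, and no letter of $b$ occurs in $aw'$. Let
$x,t,s$ be the first three distinct letters of $w$. Writing $1$ for the empty
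word, we see that the only possible borders are
$$(1,x),\quad(1,xx),\quad(1,xt),\quad(x,t),\quad(x,ts),\quad(x,tt).$$
We call $w$ \emph{special} if it has a border $(x,b)$ and $x$ occurs in $w$
more than once. This property depends only on the set of borders. Taking $b$
as long as possible, we write a special word as
$$w\equiv xbpxq,\qquad x\notin\con(p).$$
Its \emph{type} is $t$, $ts$ or $tt$, according to the shape of $b$. The
possibly empty word $p$ is its \emph{mark}. Special words of the same type
that are $\lambda$-related have the same borders.

Let $E$ be a substitution-invariant equivalence on $F$ that contains $\doteq$.
The marks $p,p'$ of two special words of the same type are
$E$-\emph{matched} if $\con(p)=\con(p')$ and either $p\doteq p'$, or the type
is $tt$ and $p\,E\,p'$. Let $u\,\nu_E\,v$ mean that $u\,\beta\,v$, that $u$
and $v$ have the same borders, and that their marks are $E$-matched if they
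are special.

\begin{lemma}
The equivalence $\nu_E$ is a theory.
\end{lemma}

\begin{proof}
Let $u\,\nu_E\,v$ and $u\not\equiv v$. Then $\ell(u),\ell(v)>1$. Put
$U\equiv c\varphi(u)d$ and $V\equiv c\varphi(v)d$. We know that $U\,\beta\,V$.

Let $(a,b)$ be a border of $U$. If $b$ lies inside $c$, then $(a,b)$ is a
border of $V$ because $\con(u)=\con(v)$. Otherwise write $u\equiv a_1b_1u'$,
where $b_1$ consists of the positions of $u$ whose images meet $b$. Then
$(a_1,b_1)$ is a border of $u$. Hence $v\equiv a_1b_1v'$, and
$\con(u')=\con(v')$ because $u$ and $v$ have the same content and the same
borders. The word $u'$ is non-empty, since $u\not\equiv v$. So $ab$ is a
prefix of $c\varphi(a_1b_1)$, and $(a,b)$ is a border of $V$. By symmetry, $U$
and $V$ have the same borders.

Suppose that $U$ and $V$ are special, with longest border $(x,b)$. We compare
their prefixes preceding the second occurrence of $x$. Let $y$ be the first
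letter of $u$ and $v$.

First let $c$ be non-empty, or let $y$ occur only once in $u$ and hence in
$v$. The second $x$ then lies at corresponding places of $U$ and $V$: in $c$,
in $d$, or in the image of the first occurrence of one and the same letter.
Since $u\,\beta\,v$, the two prefixes have the same content and are equal in
$S_3$. Hence the same is true of the marks.

Now let $c$ be empty and let $y$ be repeated. Then $\varphi(y)\equiv x$, for
otherwise a letter of $b$ would occur outside $b$. So $u\equiv yb_1pyq$ and
$v\equiv yb_1p'yq'$, where $b_1$ is as above and
$y\notin\con(p)=\con(p')$. If $x$ occurs in $\varphi(b_1p)$, the argument of
the previous paragraph applies. If not, the two prefixes are $x\varphi(b_1p)$
and $x\varphi(b_1p')$. When $b_1$ is not a square, we have $p\doteq p'$, and
we are done. When $b_1\equiv tt$, the images of both occurrences of $t$ meet
$b$. Then $\varphi(t)$ is a letter and $b\equiv\varphi(t)^2$. The marks are
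$\varphi(p)$ and $\varphi(p')$, and they are $E$-matched.
\end{proof}

Write $p\approx p'$ if $p$ and $p'$ take a 3-cycle as their value under
exactly the same assignments in $S_3$. Put $\nu=\nu_\approx$, and let
$\mathcal V$ be the variety with theory $\nu$.

Over a finite alphabet $\nu$ has finitely many classes, so $\mathcal V$ is
locally finite. Any pair outside $\nu$ has a substitution instance in at most
six letters that is still outside $\nu$. To obtain it, keep the at most four
letters that specify the border, first occurrence or mark at which the two
words differ. Send the other letters to one new letter or, if the difference
is detected by an assignment in $S_3$, to words in two new letters that stand
for generators of $S_3$. Thus $\mathcal V$ is generated by its finite free
semigroup of rank~$6$.

\subsection{The lattice $L(\mathcal V)$ satisfies no non-trivial identity}

\begin{lemma}
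\label{rigid}
For every $n$, there are $m$ and disjoint sets
$\Sigma,A\subseteq\mathbb F_2^m$ with $|A|=n$ such that the identity map is
the only linear operator $L$ with $L(\Sigma)\subseteq\Sigma\cup A$.
\end{lemma}

\begin{proof}
Let $m$ be large, and fix a set $A$ of $n$ non-zero vectors. Put each vector
outside $A\cup\{0\}$ into $\Sigma$ independently with probability $1/2$. Fix a
non-identity operator $L$. We estimate the probability that
$L(\Sigma)\subseteq\Sigma\cup A$.

This inclusion forces $\Sigma$ to miss $\ker L$. So if $\dim\ker L\ge m/2$,
the probability is at most $2^{-(2^{m/2}-n-1)}$.

Otherwise $L$ has rank greater than $m/2$. The vectors moved by $L$ include a
coset of a hyperplane, so they have at least $2^{m/2-1}$ distinct images.
Choose one moved preimage for each of these images. This gives pairs $(v,Lv)$,
and each vector lies in at most two of them. Among them we can choose at least
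$N=2^{m/2}/6-n-1$ disjoint pairs that avoid $A\cup\{0\}$. For these pairs, the
events ``$v\in\Sigma$ and $Lv\notin\Sigma$'' are independent and have
probability $1/4$. So the probability in question is at most $(3/4)^N$.

There are only $2^{m^2}$ operators, and the lemma follows.
\end{proof}

Take $m,\Sigma,A$ from Lemma~\ref{rigid}. For $T\subseteq A$, put
$$w_T\equiv xtt\,(yx_1\cdots x_m)^6\,(g_{\Sigma\cup T}\,x)^6.$$
These are $\beta$-related special words of type $tt$, and their marks have the
same content. Let $\Omega$ be the set of special words of type $tt$ whose mark
$p$ is non-empty and satisfies
$\Sigma\subseteq\supp_m(p)\subseteq\Sigma\cup A$. For such a word $w$, put
$\pi(w)=\supp_m(p)\cap A$. Then $\pi(w_T)=T$.

Let $\rho$ be a congruence on $(2^A,\cap)$. Let $E$ be the equivalence
generated by $\approx$ and by all pairs
$\bigl(\varphi(g_{\Sigma\cup T}),\varphi(g_{\Sigma\cup T'})\bigr)$, where
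$T\,\rho\,T'$ and $\varphi$ is a substitution. Then
$\theta=\nu_E\in\Lambda(\mathcal V)$. We claim that
\begin{itemize}
\item[(A)] $T\,\rho\,T'$ implies $w_T\,\theta\,w_{T'}$;
\item[(B)] if $w\in\Omega$ and $w\,\theta\,w'$, then $w'\in\Omega$ and
$\pi(w)\,\rho\,\pi(w')$.
\end{itemize}
Statement (A) is clear. For (B), note that $\approx$ preserves supports.
Suppose that $\supp_m(\varphi(g_{\Sigma\cup T}))\supseteq\Sigma$. By
Lemma~\ref{rigid}, the map $L$ from Lemma~\ref{support} is the identity, and
the set $R=\supp_m(\varphi(y))$ contains $\Sigma$. So the supports of
$\varphi(g_{\Sigma\cup T})$ and $\varphi(g_{\Sigma\cup T'})$ are
$\Sigma\cup(T\cap R)$ and $\Sigma\cup(T'\cap R)$. Since $\rho$ is a
congruence, (B) follows.

The pairs $(\rho,\theta)$ that satisfy (A) and (B) form a sublattice of
$\Con(2^A,\cap)\times\Lambda(\mathcal V)$. We have just shown that its first
projection is surjective. Its second projection is injective, because (A) and
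(B) give $\rho=\{(T,T')\mid w_T\,\theta\,w_{T'}\}$. Hence $\Con(2^A,\cap)$
satisfies all identities of $\Lambda(\mathcal V)$. By Lemmas~\ref{FN}
and~\ref{regular}, $L(\mathcal V)$ satisfies no non-trivial identity.

\subsection{Theories between $\nu$ and $\lambda$}

In this subsection, $\theta$ is a theory with
$\nu\subseteq\theta\subseteq\lambda$, and $\delta=\theta\vee\beta$. We attach
to $\theta$ the following data.
\begin{itemize}
\item The subvariety $\mathcal G_1$ of $\mathcal G$ given by the identities of
$\theta$.
\item The subvariety $\mathcal G_0$ of $\mathcal G$ given by all identities
$u_z=v_z$ with $u\,\theta\,v$.
\item For $b\in\{t,ts\}$, the subvariety $\mathcal G_b$ of $\mathcal G$ given
by all identities $p=p'$, where $p,p'$ are marks of $\theta$-related words of
type $b$ and $\con(p)=\con(p')$.
\item The set of types that $\theta$ \emph{blurs}. A type is blurred if
$\theta$ relates two words of this type whose marks have different contents.
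\end{itemize}
These data take only finitely many values.

\begin{lemma}
\label{delta}
$\delta=\beta(\mathcal G_0,\mathcal G_1)$.
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. For the converse, let $w$ be a word, let
$s,s'$ be words over $\con(w)$, and let $y\notin\con(w)$. Any deduction of
$s=s'$ may be assumed to consist of words over $\con(w)$.

If $s=s'$ holds in $\mathcal G_1$, then $ws\,\delta\,ws'$. Indeed, the
deduction consists of $\theta$-steps and $\doteq$-steps, and the latter become
$\beta$-steps after multiplication by $w$.

If $s=s'$ holds in $\mathcal G_0$, then $w(sy)^6\,\delta\,w(s'y)^6$. For a
$\doteq$-step this is clear. Consider a step $s\equiv c\varphi(u_z)d$,
$s'\equiv c\varphi(v_z)d$, where $u\,\theta\,v$. Define $\varphi(z)\equiv dy$,
and send the letters outside $\con(u_zz)$ to $y$. Then
$$w(sy)^6\,\beta\,w(c\varphi(u))^6\,\theta\,w(c\varphi(v))^6\,\beta\,
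w(s'y)^6.$$

Now let $(u,v)\in\beta(\mathcal G_0,\mathcal G_1)$, and let $z_1,\dots,z_n$ be
the letters of $u$ in order of first occurrence. We have
$$u\,\beta\,(u_{z_1}z_1)^6\cdots(u_{z_n}z_n)^6u,$$
and similarly for $v$. The two rules above transform one of these products
into the other, factor by factor.
\end{proof}

\begin{lemma}
\label{same mark}
Let $u\,\delta\,v$, and let $u$ and $v$ have the same borders. If they are
special, suppose that their marks are $\approx$-matched. Then $u\,\theta\,v$.
\end{lemma}

\begin{proof}
Suppose that the type is $tt$, that $u$ has a non-empty mark $p$, and that
$v\equiv xttp'xq'$. Then $v\,\nu\,xttp'(p'^5px)^6xq'$, and the mark of the
latter word equals $p$ in $S_3$. So we may assume that the marks, if there are
any, are equal in $S_3$.

Write $u\equiv eu'$ and $v\equiv ev'$, where $e$ is the longest word $ab$ such
that $(a,b)$ is a border. If there are no borders, $e$ is empty. We have
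$\con(u')=\con(v')$, and we may assume that $u'$ is non-empty. A letter of $e$
can occur in $u'$ only if $u$ is special and this letter is the first letter
$x$. In that case $u'_x$ and $v'_x$ are the marks. Hence Lemma~\ref{delta} and
cancellation in groups give $u'\,\delta\,v'$.

Take a path $w_i$ from $u'$ to $v'$ whose steps lie in $\theta$ or $\beta$.
All the words $ew_i^7$ have the same borders as $u$. So they form a path whose
steps lie in $\theta$ or $\nu$. Its ends are $\nu$-related to $u$ and $v$.
\end{proof}

\begin{lemma}
\label{blur}
If $\theta$ blurs a type, then any two $\delta$-related words of this type
with non-empty marks are $\theta$-related.
\end{lemma}

\begin{proof}
Let $u\equiv xbpxq$ and $v\equiv xbp'xq'$ witness the blurring. Since
$u\,\lambda\,v$, we may assume that $\con(p)\subsetneq\con(p')$. Let $z$ be
the first letter of $p'$ that is not in $\con(p)$.

Take a word $w\equiv xbp_1xq_1$ of the same type with non-empty mark $p_1$,
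renaming the letters of $u$ and $v$ if necessary. Let $y$ be the first letter
of $p_1$. Let $\varphi$ fix the letters of $xb$, send $z$ to $p_1^7x$, and
send all other letters to $y^6$. Then $\varphi(v)\equiv xby^{6i}p_1^7xh$ for
some $i\ge0$ and some $h$ over $\con(p_1x)$. Therefore
$$w\,\nu\,\varphi(v)h^5q_1\,\theta\,\varphi(u)h^5q_1.$$
The last word has the same type as $w$, and its mark is $y^{6\ell(p)}$. The
letter $y$ is the same for $\delta$-related words $w$. It remains to apply
Lemma~\ref{same mark}.
\end{proof}

\begin{lemma}
\label{linear}
Let $u,v$ be $\delta$-related words of type $b\in\{t,ts\}$. If their marks
have the same content and are equal in $\mathcal G_b$, then $u\,\theta\,v$.
\end{lemma}

\begin{proof}
Let $u\equiv xbpxq$. By Lemma~\ref{same mark}, we may assume that $p$ is
non-empty. Let $D$ be the set of words of type $b$ that are $\delta$-related
to $u$ and whose marks have content $\con(p)$. By Lemma~\ref{same mark}, the
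$\theta$-class of a word in $D$ depends only on the $\doteq$-class of its
mark.

It therefore suffices to realize each step
$c\varphi(p_1)d\to c\varphi(p_2)d$ of a deduction over $\con(p)$ by a pair of
$\theta$-related words in $D$. Here $xbp_1xq_1\,\theta\,xbp_2xq_2$ and
$\con(p_1)=\con(p_2)$. Replacing $c$ by $cd$ and each $\varphi(z)$ by
$d^5\varphi(z)d$, we may assume that $d$ is empty.

Extend $\varphi$ from $\con(p_1)$ as follows. Append $p^6c$ to the last letter
of $b$, fix the other letters of $xb$, and send all remaining letters to $x$.
After a right multiplication, we obtain the $\theta$-related words
$$xb\,p^6c\varphi(p_i)\,x\,\varphi(q_i)\cdot
\bigl(c\varphi(p_1xq_1)\bigr)^5pxq,\qquad i=1,2.$$
The first of them is $\beta$-related to $u$, so both lie in $D$. Their marks
are equal in $S_3$ to $c\varphi(p_1)$ and $c\varphi(p_2)$.
\end{proof}

\subsection{The variety $\mathcal V$ is not finitely universal}

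By Proposition~\ref{Clifford}, we can choose $n>130$ such that $\Pi_n$ does
not embed in $\Lambda(\mathcal B_{4,6})$. Suppose that $\mathcal V$ is
finitely universal. Then $\Lambda(\mathcal V)$ contains every finite power of
$\Pi_n$.

Give one colour to all theories not contained in $\lambda$, and colour the
others by the data from the previous subsection. By the Hales--Jewett
theorem~\cite{HJ}, a sufficiently high power of $\Pi_n$ contains a
monochromatic combinatorial line. Such a line is a sublattice $K\cong\Pi_n$.
Let $\alpha$ and $\omega$ be its least and greatest elements.

\smallskip

\emph{Case}~1: $\alpha\nsubseteq\lambda$. Take $(u,v)\in\alpha$ and letters
$y,z$ such that $y$ first occurs before $z$ in $u$ and after $z$ in $v$.
Substitute $y^6$ for $y$, $zy^6z^5$ for $z$, and $x^6$ for all other letters.
Multiply by $x$ on the left and by $z$ on the right. The resulting words are
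$\beta$-related to $xy^6z$ and $xzy^6$ respectively.

Left multiplication by three distinct new letters turns $\beta$-related words
into $\nu$-related ones. Hence $\alpha^{(4)}$ contains $y^6z=zy^6$ and
$z=z^7$. Thus $K\subseteq\Lambda(\mathcal B_{4,6})$, contrary to the choice of
$n$.

\smallskip

\emph{Case}~2: $\alpha\subseteq\lambda$. Then $\omega\subseteq\lambda$, and
$\alpha$ and $\omega$ have the same data. By Lemma~\ref{delta} they give the
same theory $\delta$.

The words of an $\omega$-class have at most $2^6$ different sets of borders.
Consider the words of one $\omega$-class that have a given set of borders.
\begin{itemize}
\item If they are not special, they are $\alpha$-related by
Lemma~\ref{same mark}.
\item If they are special and their type is blurred, they meet at most two
$\alpha$-classes by Lemmas~\ref{blur} and~\ref{same mark}.
\item If their type is not blurred, their marks have the same content. For the
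types $t$ and $ts$, the words are then $\alpha$-related by Lemma~\ref{linear}.
\end{itemize}

We claim that there are a pair $(u,v)\in\omega\setminus\alpha$ and a map
$f\colon F\to F$ with the following properties: $f$ preserves all theories,
$f(u)\,\alpha\,u$, $f(v)\,\alpha\,v$, and $f(C)$ meets at most $130$
$\alpha$-classes, where $C$ is the $\omega$-class of $u$.

Suppose that the type $tt$ is blurred, or that no two words of type $tt$ form
a pair in $\omega\setminus\alpha$. Then every $\omega$-class contains at most
$128$ $\alpha$-classes, and the identity map will do.

So assume that $tt$ is not blurred and that some pair in
$\omega\setminus\alpha$ consists of words of type $tt$. Let
$u_0\equiv xttpxq$ be one of these two words. Its mark $p$ is non-empty by
Lemma~\ref{same mark}. Put $Y=\con(p)$. Let $D$ be the set of words of type
$tt$ that are $\delta$-related to $u_0$ and whose marks have content $Y$.

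We use the notation of Subsection~\ref{prel:S3}. For $w\in D$ with mark $m$,
let $a_\chi(w)$ be the subspace of $M_\chi$ spanned by $(m^2)_\chi$. The value
of $m$ is a 3-cycle exactly when the value of $m^2$ is not~$1$. So the family
$a(w)=(a_\chi(w))_\chi$ determines $m$ up to $\approx$. By
Lemma~\ref{same mark}, it determines the $\alpha$-class of $w$.

Take any linear operators $f_\chi$ on the spaces $M_\chi$, and let $\varphi$
be given by Lemma~\ref{independent}(ii). Let $y$ be the first letter of $p$;
it is the first letter of the mark of every word in $D$. Let $\psi$ fix $x$
and $t$, send $y$ to $p^6\varphi(y)$, agree with $\varphi$ on
$Y\setminus\{y\}$, and send all other letters to $x$. Put
$$f(w)\equiv\psi(w)\,\psi(pxq)^5\,pxq.$$
This map preserves all theories, and $f(u_0)\,\beta\,u_0$. Hence
$f(D)\subseteq D$, and $a_\chi(f(w))=f_\chi(a_\chi(w))$ for all $w\in D$. We
say that $f$ \emph{realizes} the operators $f_\chi$.

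Define the \emph{rank} of a pair $w,w'\in D$ as
$\sum_\chi\dim(a_\chi(w)+a_\chi(w'))$. Choose $u,v\in D$ with
$(u,v)\in\omega\setminus\alpha$ of least rank. Put
$U_\chi=a_\chi(u)+a_\chi(v)$, and let $f$ realize projections of the spaces
$M_\chi$ onto the subspaces $U_\chi$. Then $f(u)\,\alpha\,u$ and
$f(v)\,\alpha\,v$, so $f(C)\subseteq C$.

Since $tt$ is not blurred, $C\setminus D$ has no words of type $tt$. So
$C\setminus D$, and hence $f(C\setminus D)$, meets at most $128$
$\alpha$-classes. The words $w\in f(C\cap D)$ with $a(w)=(U_\chi)_\chi$ lie in
one $\alpha$-class. To prove the claim, we show that any two words
$w,w'\in f(C\cap D)$ with $a(w),a(w')\ne(U_\chi)_\chi$ are $\alpha$-related.

Choose $\chi$ with $a_\chi(w)\ne U_\chi$. If $a_\chi(w')=a_\chi(w)$, then the
pair $(w,w')$ has smaller rank than $(u,v)$, so it lies in $\alpha$. Otherwise
these two subspaces intersect trivially, as both have dimension at most~$1$.
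Let $g$ realize an operator on $M_\chi$ that fixes $a_\chi(w)$ and annihilates
$a_\chi(w')$, together with the identity operators on the other spaces. Then
$g(w)\,\alpha\,w$, so $g(w')\in C$. The family $a(g(w'))$ is obtained from
$a(w')$ by replacing its $\chi$-component with zero. Hence the pairs
$(w,g(w'))$ and $(g(w'),w')$ both have smaller rank than $(u,v)$. They lie in
$\alpha$, and the claim is proved.

The set $C/\alpha$ is finite, so some power of $f$ induces an idempotent map
on it. The image $B$ of this map has at most $130$ elements and contains the
distinct classes of $u$ and $v$. Restriction to $B$ is a homomorphism
$K\to\Eq(B)$ that separates $\alpha$ from $\omega$. It is injective because
$K$ is simple. This contradicts $n>130$ and proves
Theorem~\ref{counter}.\qed

\section{Proof of Theorem~\ref{continuum}}
\label{sec continuum}

Let $e_{ij}$ be the $3\times3$ matrix units. The set
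$$Q=\{0,\ e_{12},\ e_{13},\ e_{22},\ e_{23},\ e_{12}+e_{23}\}$$
is a semigroup under multiplication. Let $S$ be the disjoint union of $Q$ and
$S_3$, with all mixed products equal to $0$. Then $|S|=12$.

A product of three or more elements of $Q$ is zero unless all its inner
factors equal $e_{22}$. Hence $S\in\mathcal B_{1,6}$. By
Proposition~\ref{Clifford} and Lemma~\ref{regular}, the subvariety lattice of
the variety generated by $S$ satisfies a non-trivial identity.

It remains to find an infinite system of identities that is independent modulo
the identities of $S$. We use Sapir's method of verbal subsets~\cite{Sap}.

By Erd\H{o}s's theorem~\cite{Erd}, there are non-bipartite graphs
$\Gamma_1,\Gamma_2,\dots$ with $v_1,v_2,\dots$ vertices such that, for $m<n$,
the girth of $\Gamma_n$ exceeds $v_m$ and its chromatic number exceeds
$2^{v_m}$. Let $\Sigma_n\subseteq\mathbb F_2^{v_n}$ consist of the
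characteristic vectors of the edges of $\Gamma_n$, and put
$g_n\equiv g_{\Sigma_n}$.

We claim that $\varphi(g_m)\doteq g_n$ is impossible for $m\ne n$. Otherwise
Lemma~\ref{support} gives a linear map $L$ with
$L(\Sigma_n)\subseteq\Sigma_m$. If $m<n$, the images of the basis vectors form
a proper colouring of $\Gamma_n$ with at most $2^{v_m}$ colours. If $m>n$, an
odd cycle of $\Gamma_n$ gives an odd number, at most $v_n$, of vectors in
$\Sigma_m$ with zero sum. After equal pairs are cancelled, the corresponding
edges contain a cycle of length at most $v_n$. Both conclusions contradict the
choice of the graphs.

Let $\varepsilon_n$ be the identity $xg_nx=x^7g_nx$. Let $C_n$ be the set of
words $xwx$ with $x\notin\con(w)$ and $w\doteq g_n$. It contains the left side
of $\varepsilon_n$ but not the right side.

Assign $e_{12}+e_{23}$ to $x$ and $e_{22}$ to all other letters. A word then
takes the value $e_{13}$ exactly when it has the form $xwx$ with
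$x\notin\con(w)$. Since $S$ also contains $S_3$, the set $C_n$ is closed under
the identities of $S$.

Now apply $\varepsilon_m$, where $m\ne n$, to a word $c\varphi(u)d\in C_n$,
where $u$ is a side of $\varepsilon_m$. If $c$ and $d$ are both non-empty, the
result lies in $C_n$, because the two sides of $\varepsilon_m$ have the same
content and are equal in $S_3$. If $c$ or $d$ is empty, then $\varphi(x)$
begins or ends with $x$, respectively. Since $x$ occurs only in the first and
the last position, it follows that $u\equiv xg_mx$, that $\varphi(x)\equiv x$,
and that both $c$ and $d$ are empty. Then $\varphi(g_m)\doteq g_n$, which is
impossible.

Thus $\varepsilon_n$ does not follow from the other identities
$\varepsilon_m$ together with the identities of $S$. Distinct subsets of
$\{\varepsilon_n\mid n\ge1\}$ therefore define distinct subvarieties, and
Theorem~\ref{continuum} is proved.\qed

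\end{document}
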